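\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Rigidity for codimension one Anosov flows]{A short proof of $C^1$ rigidity for codimension one Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gogolev and Rodriguez Hertz showed that continuous conjugacies are $C^1$ for an open and dense set of conservative codimension one Anosov flows in dimension at least four. We give a short proof which also finds all the possible exceptions: they are the constant roof suspensions. The point is that temporal distances either vanish identically or give coordinates on the unstable leaves. Hence there is no need to put holonomies in general position, and genericity comes down to changing the period of one orbit.
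\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper $M$ is a closed connected Riemannian manifold and Anosov flows are $C^\infty$. A flow $\phi^t\colon M\to M$ with generator $X$ is {\it Anosov} if there is an invariant splitting $TM=E^s\oplus\R X\oplus E^u$ such that $D\phi^t$ contracts $E^s$ and expands $E^u$ at uniform exponential rates. It has {\it codimension one} if $\dim E^s=1$. (For $\dim E^u=1$ reverse the time.) It is {\it volume preserving} if it has an invariant probability measure with smooth positive density. A {\it conjugacy} between two flows is a homeomorphism $h$ with $h\circ\phi_1^t=\phi_2^t\circ h$ for all $t$.

Constant roof suspensions can be conjugate without being $C^1$ conjugate. For other Anosov flows conjugacies tend to be differentiable. In dimension three this was shown by Feldman and Ornstein for contact flows~\cite{FO}, and by Gogolev and Rodriguez Hertz for volume preserving flows~\cite{GRH3}. Our goal is a simple proof of the following result in higher dimensions.

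\begin{theorem}[Gogolev--Rodriguez Hertz, {\cite[Theorem 1.2]{GRH1}}]
\label{thm_generic}
Suppose that $\dim M\ge4$, and let $\cU$ be the space of volume preserving codimension one Anosov flows on $M$. There is a $C^1$ open and $C^\infty$ dense set $\cV\subset\cU$ such that every conjugacy between a flow in $\cV$ and a flow in $\cU$ is a $C^1$ diffeomorphism.
\end{theorem}

Flows are topologized by their generators. It makes no difference to the proof whether or not the volume is fixed in advance.

It turns out to be easier to prove more. Call an Anosov flow {\it jointly integrable} if the stable holonomies between its weak unstable leaves take unstable leaves to unstable leaves.

\begin{theorem}
\label{thm_dichotomy}
Suppose that $\dim M\ge 4$, and let $h$ be a conjugacy between flows $\phi_1^t,\phi_2^t\in\cU$. Then either both flows are jointly integrable or $h$ is a $C^1$ diffeomorphism.
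\end{theorem}

By Plante's theorem~\cite[Theorem 3.7]{Pl}, the jointly integrable codimension one flows are exactly the constant roof suspensions. This identification is not used in the proofs. Nor do we assume that there is a global section, which may fail by the examples of Fenley, Mann and Potrie~\cite{FMP}.

\begin{remark}
In~\cite[Theorem 1.1]{GRH1} this dichotomy is obtained when $\dim M=4$ and some periodic orbit has non-real eigenvalues. Under these assumptions a separate bootstrap, quoted from~\cite{GRH2}, is then used to pass from $C^1$ to $C^\infty$. We do not revisit the bootstrap.
\end{remark}

Our starting point is the idea of~\cite{GRH1}: temporal distances are $C^1$ functions which are matched by $h$, so the inverse function theorem applies once enough of them are independent. In~\cite{GRH1} independence is arranged by perturbation. The Subbundle Theorem, whose proof rests on~\cite{GRH2}, describes the obstruction. It is removed by perturbing the spectrum at a periodic orbit and then making a time change along a heteroclinic orbit, and most of the work goes into following the derivative of the holonomy under this time change. The proof ends with de la Llave's argument~\cite{dlL} and Journ\'e's lemma~\cite{J}.

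We show instead that independence is automatic (Proposition~\ref{prop}). Along each stable leaf, the derivatives of temporal distances form a finite dimensional space of functions of the Margulis parameter. If independence fails, recurrence makes this space translation invariant. Its elements are then differentiable, and invariance of volume forces them to be constant. The Margulis parameter is the main classical tool which we add to those of~\cite{GRH1}. In return we need none of the perturbation theory of holonomies, not even their continuous dependence on the flow. Regularity in the stable direction comes from comparing volumes of boxes. This is the measure-theoretic idea of~\cite{dlL}, used here without periodic data or Journ\'e's lemma.

Two more sources should be mentioned. The subbundle $E$ of Section~3 appears, with its constant rank and integrability, in Gogolev's recent paper~\cite[Section 3]{G}, which builds on~\cite{GRH1}. He leaves open whether $E\ne0$ forces joint integrability; Proposition~\ref{prop} says that it does in our setting. The device of magnifying a small stable displacement by flowing backwards is also used in~\cite{G}, following Burniol Clotet~\cite{BC}. Finally, our functions $F_v$ are close relatives of the templates of Tsujii and Zhang~\cite{TZ}.

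\subsection{Organization}
Section~2 sets up notation and states the classical facts which we use. Theorem~\ref{thm_dichotomy} is proved in Section~3, and Theorem~\ref{thm_generic} is deduced from it in Section~4.

\section{Preliminaries}

Let $\dim M\ge4$ and $\phi^t\in\cU$. We write $W^s$, $W^u$ and $W^{0u}$ for the stable, unstable and weak unstable foliations, and $E^{0u}=\R X\oplus E^u$.

\subsection{Regularity of the foliations}
By invariance of volume, the product of $\|D\phi^t|_{E^s(x)}\|$ and the Jacobian of $D\phi^t|_{E^u(x)}$ is bounded uniformly in $x$ and $t$. This Jacobian is a product of at least two singular values, all of which grow exponentially. Therefore
\begin{equation}
\label{eq_bunching}
\sup_{x\in M}\ \|D\phi^t|_{E^s(x)}\|\cdot\|D\phi^t|_{E^u(x)}\|\to0,\qquad t\to+\infty.
\end{equation}
By the standard regularity theory~\cite{HPS,Hass}, $W^s$ is a $C^1$ foliation whenever~\eqref{eq_bunching} holds, and $W^{0u}$ is a $C^1$ foliation whenever it has codimension one. So each point $x$ is the center of a $C^1$ {\it product chart} $U\times J$. Here $U$ is a disc in $W^{0u}(x)$, $J$ is an interval, and the sets $U\times\{u\}$ and $\{w\}\times J$ are plaques of $W^{0u}$ and $W^s$.

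For $y\in W^s(x)$ let $H_{x,y}$ be the stable holonomy from a neighborhood of $x$ in $W^{0u}(x)$ to a neighborhood of $y$ in $W^{0u}(y)$. It is a $C^1$ diffeomorphism, and $D_xH_{x,y}$ depends continuously on the stable arc from $x$ to $y$. The germ of $H_{x,y}$ at a nearby point $z$ is $H_{z,H_{x,y}(z)}$. As germs,
\begin{equation}
\label{eq_hol}
H_{y,y'}\circ H_{x,y}=H_{x,y'},\qquad \phi^t\circ H_{x,y}=H_{\phi^tx,\phi^ty}\circ\phi^t.
\end{equation}
In particular, holonomies preserve $X$.

\subsection{Temporal distances}
Let $\alpha$ be the continuous invariant $1$-form with $\alpha(X)=1$ and $\ker\alpha=E^s\oplus E^u$. Define a function $\tau_y$ near $y$ in $W^{0u}(y)$ by $\tau_y(\phi^tz)=t$ for $z\in W^u_{loc}(y)$. Its differential is the restriction of $\alpha$. For $y\in W^s(x)$ put $\rho_{x,y}=\tau_y\circ H_{x,y}$. This is a $C^1$ function near $x$ in $W^{0u}(x)$, with
\begin{equation}
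\label{eq_drho}
D_z\rho_{x,y}=\alpha\circ D_zH_{x,y}.
\end{equation}
Its restriction to $W^u_{loc}(x)$ is the usual {\it temporal distance}. Joint integrability means that $\rho_{x,y}=\tau_x$ near $x$ for all $x$ and $y\in W^s(x)$ or, equivalently, that all stable holonomies preserve $\alpha$.

\subsection{Ergodicity and the Margulis parameter}
We use three classical facts.

\begin{enumerate}
\item[(A)] A volume preserving Anosov flow is ergodic, and its periodic orbits are dense~\cite{A}.
\item[(B)] If it is not jointly integrable (hence not a constant roof suspension), then it is topologically mixing and every stable leaf is dense~\cite{A}, \cite[Theorem~1.8]{Pl}.
\item[(C)] If an Anosov flow is topologically mixing and $E^s$ is an orientable line bundle, then the stable leaves are the orbits of a continuous flow $\eta_s$ with the following two properties. First, for some $\kappa>0$,
\begin{equation}
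\label{eq_eta}
\phi^t\circ\eta_s=\eta_{e^{-\kappa t}s}\circ\phi^t.
\end{equation}
Second, if a homeomorphism between two compact stable arcs moves each point inside its local unstable leaf, then $\eta$ traverses the two arcs in the same time.
\end{enumerate}
Fact (C) is Marcus' parametrization~\cite{Mc} by the Margulis measures~\cite{Mg}, \cite[Section~20.5]{KH}. These are measures on weak stable leaves which are scaled by $e^{-\kappa t}$ under the flow and preserved by unstable holonomy. The time assigned to a stable arc $I$ is the measure of $\bigcup_{0\le t\le t_0}\phi^t(I)$, for a fixed small $t_0$.

\section{Proof of Theorem~\ref{thm_dichotomy} on rigidity of non-integrable flows}

The theorem is a consequence of the following statement about a single flow.

\begin{proposition}
\label{prop}
If $\dim M\ge4$ and $\phi^t\in\cU$ is not jointly integrable, then for every $x\in M$ the covectors $D_x\rho_{x,y}$, $y\in W^s(x)$, span the dual space of $E^{0u}(x)$.
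\end{proposition}

We derive the theorem first and return to the proposition afterwards.

\begin{proof}[Proof of Theorem~\ref{thm_dichotomy}]
We mark the objects associated to $\phi_i^t$ by the index $i$. A conjugacy respects local stable and unstable leaves and the time along orbits. Hence
\begin{equation}
\label{eq_match}
\tau^1_x=\tau^2_{h(x)}\circ h,\qquad \rho^1_{x,y}=\rho^2_{h(x),h(y)}\circ h
\end{equation}
near $x$ in $W_1^{0u}(x)$. So if one flow is jointly integrable then both are. Assume that neither is, and fix $x\in M$.

By Proposition~\ref{prop}, some $\dim M-1$ of the functions $\rho^2_{h(x),h(y)}$ form a $C^1$ chart $P_2$ of $W_2^{0u}(h(x))$ at $h(x)$. By~\eqref{eq_match} the map $P_1=P_2\circ h$ is $C^1$, and thus $h=P_2^{-1}\circ P_1$ is $C^1$ near $x$ in $W_1^{0u}(x)$. The same applies to $h^{-1}$. In product charts centered at $x$ and $h(x)$ we therefore have
$$
h(w,u)=(A(w),B(u)),
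$$
where $A$ is a $C^1$ diffeomorphism onto its image and $B$ is a homeomorphism of intervals. We may assume that $B$ is increasing and $B(0)=0$.

Let $m_i$ be the invariant volume of $\phi_i^t$. The set of points whose forward orbits equidistribute to $m_i$ is a union of stable leaves, and it has full volume by (A). So it meets the chart in a set $Z_i\times J_i$, where $Z_i$ has full measure in $U_i$. As $A$ is a diffeomorphism, $A(Z_1)$ meets $Z_2$. Thus $h$ takes some orbit which equidistributes to $m_1$ to one which equidistributes to $m_2$. It follows that $h_*m_1=m_2$.

In the charts $m_i$ has a continuous positive density $\delta_i$. For a small closed disc $Q\subset U_1$, the functions
$$
\Psi_1(u)=\int_0^u\!\!\int_Q\delta_1(w,r)\,dw\,dr,\qquad \Psi_2(u)=\int_0^u\!\!\int_{A(Q)}\delta_2(w,r)\,dw\,dr
$$
are $C^1$ with positive derivatives. Since $h_*m_1=m_2$, we have $\Psi_1=\Psi_2\circ B$. Hence $B$ is a $C^1$ diffeomorphism, and so is $h$ near the arbitrary point $x$.
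\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Neither the hypothesis nor the conclusion is affected by passing to a double cover. So we assume that $E^s$ is orientable, and take the flow $\eta_s$ provided by (B) and (C). For $v\in E^{0u}(x)$ define $F_v\colon\R\to\R$ by
$$
F_v(s)=D_x\rho_{x,\eta_sx}(v)=\alpha(D_xH_{x,\eta_sx}v).
$$
This expression is linear in $v$ and jointly continuous in $(v,s)$. Also $F_v(0)=\alpha(v)$ and $F_X\equiv1$. Denote the image and the kernel of $v\mapsto F_v$ by
$$
V_x\subset C^0(\R)\qquad\text{and}\qquad E(x)\subset E^u(x).
$$
We must show that $E(x)=0$. From~\eqref{eq_hol} and~\eqref{eq_eta} we get
\begin{equation}
\label{eq_rules}
F_{DH_{x,\eta_rx}v}(s)=F_v(s+r),\qquad F_{D\phi^tv}(s)=F_v(e^{\kappa t}s).
\end{equation}
Thus $V_{\eta_rx}$ is the translate of $V_x$ by $r$, the space $V_{\phi^tx}$ is its dilate by $e^{\kappa t}$, and stable holonomies preserve $E$.

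Functions $F_{v_1},\dots,F_{v_k}$ are independent if and only if $\det(F_{v_i}(s_j))\ne0$ for some $s_1,\dots,s_k$. Hence the set where $\dim V_x$ is maximal is open. It is also a union of stable leaves, so by (B) it is all of $M$. Therefore $k=\dim V_x$ and $\dim E(x)$ are constant.

\begin{lemma}
\label{lemma}
If $E\ne0$, then all the spaces $V_x$ are equal to one translation invariant space $V$.
\end{lemma}

Granting the lemma, suppose that $E\neq0$. Translations act on the finite dimensional space $V$ as a continuous one-parameter group, which must have the form $e^{sL}$. So every $F\in V$ is smooth, because $F(s)=(e^{sL}F)(0)$. Set
$$
\beta(v)=F_v'(0),\qquad v\in E^{0u}.
$$
The form $\beta$ is continuous, since $v\mapsto F_v\in V$ is continuous and $\dim V<\infty$. As the flow is not jointly integrable, $V$ contains a non-constant function, and a suitable translate of it has non-zero derivative at $0$. Since $V_x=V$ and $\beta(X)=0$, the restriction of $\beta$ to $E^u(x)$ is non-zero for every $x$.

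By~\eqref{eq_rules} we have $\beta(D\phi^tv)=e^{\kappa t}\beta(v)$. Compactness gives $c>0$ such that $\|D\phi^t|_{E^u(x)}\|\ge ce^{\kappa t}$ for all $x$ and $t$. Then~\eqref{eq_bunching} yields
$$
\sup_{x\in M}\|D\phi^t|_{E^s(x)}\|=o(e^{-\kappa t}),\qquad t\to+\infty.
$$
This contradicts~\eqref{eq_eta}. Indeed, the lengths of the arcs $\eta_{[0,1]}(x)$, $x\in M$, are bounded away from $0$ and $\infty$. Yet for $e^{\kappa t}=n$ the arc $\eta_{[0,1]}(\phi^tx)=\phi^t(\eta_{[0,n]}(x))$ would have length $o(1/n)\cdot O(n)\to0$. Hence $E=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma}]
Fix a periodic point $p$ of least period $T$, and put
$$
f=\phi^T,\qquad\Lambda=e^{\kappa T},\qquad V=V_p,\qquad K=\{x\in M: V_x=V\}.
$$
By~\eqref{eq_rules}, $V$ is invariant under dilation by $\Lambda^{\pm1}$, and so $f(K)=K$. The set $K$ is closed. Indeed, for $x\in\overline K$ each element of $V_x$ is a locally uniform limit of elements of $V$, so $V_x\subset V$, and the dimensions agree. The assumption $E\ne0$ enters only through the next claim, which is proved below.

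\begin{claim}
\label{claim}
The set $K\cap W^u(p)$ contains a point $q\ne p$.
\end{claim}

The points $f^nq\in K$ go to infinity in the intrinsic metric $d^u$ of $W^u(p)$, but they accumulate in $M$. So there are $x_n,y_n\in K\cap W^u(p)$ with $d(x_n,y_n)\to0$ and $d^u(x_n,y_n)\ge1$. By the local product structure,
$$
y_n=\eta_{s_n}\phi^{t_n}z_n,\qquad z_n\in W^u(x_n),\qquad s_n,\ t_n,\ d^u(x_n,z_n)\to0.
$$
We have $s_n\ne0$ for large $n$. Otherwise $\phi^{t_n}$ preserves $W^u(p)$, so it fixes $p$, the only fixed point of $f$ in this leaf. Since $|t_n|<T$, this gives $t_n=0$ and $y_n=z_n$, contrary to $d^u(x_n,y_n)\ge1$.

Choose integers $j_n\ge0$ with $1\le\Lambda^{j_n}|s_n|<\Lambda$. Along a subsequence, $\Lambda^{j_n}s_n\to\sigma\ne0$ and $f^{-j_n}x_n\to x\in K$. Unstable leaves contract in the past, so $f^{-j_n}z_n\to x$ as well, and
$$
f^{-j_n}y_n=\eta_{\Lambda^{j_n}s_n}\phi^{t_n}f^{-j_n}z_n\longrightarrow\eta_\sigma x.
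$$
Thus both $x$ and $\eta_\sigma x$ lie in $K$, which says that translation by $\sigma$ preserves $V$. By dilation invariance, so do the translations by $\Lambda^{-j}\sigma$, $j\ge1$. These generate a dense subgroup of $\R$, so all translations preserve $V$. Consequently the closed set $K$ contains the dense leaf $W^s(p)$, and $K=M$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
We show that $V_z$ is constant on an integral manifold of $E$. Choose $s_1,\dots,s_k$ such that $\ev(F)=(F(s_1),\dots,F(s_k))$ is an isomorphism $V_x\to\R^k$ for $x=p$, and hence for all $x$ near $p$. For such $x$ the map
$$
P_x=(\rho_{x,\eta_{s_1}x},\dots,\rho_{x,\eta_{s_k}x})
$$
is a $C^1$ submersion near $x$ in $W^{0u}(x)$. Holonomies preserve $E\subset\ker\alpha$, so by~\eqref{eq_drho} every $D_z\rho_{x,y}$ vanishes on $E(z)$. Counting dimensions, we get $\ker D_zP_x=E(z)$. Let $N$ be a small connected neighborhood of $p$ in the fiber $P_p^{-1}(0)$. It is a $C^1$ manifold tangent to $E$, so it has positive dimension and lies in $W^u(p)$.

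Given $x\in N$ and $r\in\R$, we first check that
\begin{equation}
\label{eq_commute}
H_{x,\eta_rx}(z)=\eta_rz\qquad\text{for all $z\in N$ close to $x$.}
\end{equation}
Let $y$ run over the stable arc from $x$ to $\eta_rx$. Each $H_{x,y}$ takes a short path in $N$ from $x$ to $z$ to a short path tangent to $E\subset E^u$. Hence $H_{x,y}(z)\in W^u_{loc}(y)$. The second property in (C), applied to the orientation preserving map $y\mapsto H_{x,y}(z)$, gives~\eqref{eq_commute}. In particular, $D_z\rho_{x,\eta_rx}(v)=F_v(r)$ for such $z$ and all $v\in E^{0u}(z)$.

Now fix $x\in N$ and $s\in\R$. The differential of $\rho_{x,\eta_sx}$ vanishes along the fibers of $P_x$, so $\rho_{x,\eta_sx}=G\circ P_x$ near $x$ for some $C^1$ function $G$. Differentiate this identity at a point $z\in N$ close to $x$. Since $P_x(z)=0$, we obtain
$$
F(s)=D_0G(\ev F)\qquad\text{for all }F\in V_z.
$$
The functional $D_0G$ does not depend on $z$. So for each $a\in\R^k$ and each $s$, the value at $s$ of the unique $F\in V_z$ with $\ev F=a$ is a locally constant function of $z\in N$. As $N$ is connected, $V_z=V_p$ for all $z\in N$.
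\end{proof}

\section{Proof of Theorem~\ref{thm_generic} on generic rigidity}

Let $\cV$ consist of the flows in $\cU$ which have periodic orbits $\gamma_1,\dots,\gamma_l$ such that, for some real numbers $a_j$,
\begin{equation}
\label{eq_V}
\sum_j a_j[\gamma_j]=0\ \text{ in }H_1(M;\R),\qquad\sum_j a_j\per(\gamma_j)\ne0.
\end{equation}
Hyperbolic periodic orbits persist under $C^1$ small perturbations, with the same homology classes and nearby periods. So $\cV$ is $C^1$ open.

Flows in $\cV$ are not jointly integrable, by an observation which goes back to~\cite{Pl}. For a jointly integrable flow, the function $(w,u)\mapsto\tau_x(w)$ is a $C^1$ primitive of $\alpha$ in the product chart at $x$. So $\alpha$ is locally exact, and $\per(\gamma)=\int_\gamma\alpha$ is a linear function of $[\gamma]$. This excludes~\eqref{eq_V}. By Theorem~\ref{thm_dichotomy}, every conjugacy between a flow in $\cV$ and a flow in $\cU$ is a $C^1$ diffeomorphism.

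To prove density, let $\phi^t\in\cU\setminus\cV$. It has infinitely many periodic orbits, so some distinct orbits $\gamma_1,\dots,\gamma_l$ satisfy $\sum a_j[\gamma_j]=0$ with $a_1\neq0$. Then $\sum a_j\per(\gamma_j)=0$, and it is enough to change the period of $\gamma_1$ alone.

Take a flow box with coordinates $(t,u_1,u_2,\dots)$, $X=\partial_t$, which meets $\gamma_1$ in the axis $u=0$ and misses the other $\gamma_j$. Let $\delta$ be the density of the invariant volume in this box. Let $\chi\ge0$ be a smooth function, compactly supported in the box and positive somewhere on the axis. Put
$$
\psi=u_1\chi,\qquad Y=\delta^{-1}\big((\partial_{u_1}\psi)\,\partial_t-(\partial_t\psi)\,\partial_{u_1}\big).
$$
The field $Y$ preserves the volume, and on the axis it equals $\delta^{-1}\chi X$. For small $\eps>0$ the flow of $X+\eps Y$ belongs to $\cU$, since the Anosov property is open. Every $\gamma_j$ is still a periodic orbit, the period of $\gamma_1$ has strictly decreased, and the other periods are the same. So this flow lies in $\cV$, and it tends to $\phi^t$ in the $C^\infty$ topology as $\eps\to0$. \qed

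\end{document}
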